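\documentclass[aps,pra,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Stability window of the checkerboard supersolid in a Rydberg {\it XXZ} model beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the square-lattice {\it XXZ} model with $1/r^6$ couplings, for which a checkerboard supersolid was predicted at the mean-field level for every anisotropy $\delta<-4/3$ [M. Kunimi and T. Tomita, arXiv:2604.21206]. We use the large-anisotropy effective Hamiltonian, in which bosons cannot occupy neighboring sites, and keep the hopping and the interaction at all distances. An exact contour representation of the energy allows us to compare a gas of vacancies with all competing states. We prove that, for $64\le|\delta|<\delta_{\rm c}\simeq111.1$, vacancies enter the solid continuously, do not bind or phase separate at the onset, and leave the checkerboard long-range order intact. They form a dilute repulsive Bose gas. We prove its condensation for small vacancy numbers, and the standard theory of this gas gives a supersolid in the thermodynamic limit. For $|\delta|\le39$ and for $|\delta|>\delta_{\rm c}$, we prove that charged domain walls preempt the transition predicted by mean-field theory. We also obtain the exact boundary of the solid for all $|\delta|\ge64$.
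\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Arrays of Rydberg atoms realize quantum spin models with adjustable geometry and couplings~\cite{Browaeys}. When a spin is encoded in two $S$ states, the van der Waals interaction gives an {\it XXZ} model whose anisotropy $\delta$ depends on the magnetic field~\cite{KT2025}. Kunimi and Tomita recently found that ${}^{174}$Yb reaches $|\delta|\gtrsim10$ without fine-tuning~\cite{KT}. On the square lattice, their mean-field calculation gives a continuous transition from the checkerboard solid (CS) to a checkerboard supersolid (CSS) for all $\delta<-4/3$. They left open whether the CSS is stable beyond this approximation.

A CSS near half filling is a condensate of vacancies~\cite{Andreev}. Its main competitor is a state in which the vacancies line up into antiphase domain walls. For nearest-neighbor hopping, such a wall maps onto an {\it XX} chain and gains energy at first order in the hopping~\cite{Mila,Zhang}, and the CSS is unstable~\cite{Batrouni,Sengupta}. Quantum Monte Carlo calculations do find a CSS for sufficiently strong diagonal hopping~\cite{Chen} and for $1/r^3$ repulsion~\cite{Capogrosso}; see also the cluster mean-field study in Ref.~\cite{Yamamoto}. The closest analytical works are Refs.~\cite{Ohgoe,Albuquerque}, which compare the energy of one defect with that of a selected wall along a lattice axis. Such a comparison can reveal an instability but cannot establish stability. Indeed, diagonal walls also occur in classical long-range lattice gases~\cite{Rademaker}.

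In this paper, we treat walls of all shapes for the $1/r^6$ model. We use the two-dimensional version of the projection that gives the folded {\it XXZ} chain in Ref.~\cite{KT}. We find that the vacancy gas is stable only in a finite window of anisotropy, as summarized in Table~\ref{tab:summary}. The upper edge of the window is exact, and the stable range lies well above $|\delta|\approx10$.

The remainder of the paper proceeds as follows. In Sec.~\ref{sec:methods}, we derive the contour representation. In Secs.~\ref{sec:stable} and \ref{sec:order}, we establish the stability of the vacancy gas and discuss its order. In Sec.~\ref{sec:walls}, we construct the wall states that win outside the window. In Sec.~\ref{sec:corr}, we estimate the corrections to the projection, and we conclude in Sec.~\ref{sec:summary}. Lattice sums and two proofs are given in the appendixes.

\begin{table}[b]
\caption{Field $h_{\rm c}$ at which the CS ends for the Hamiltonian (\ref{eq:Heff}). Here, $h_1$ is the single-vacancy threshold (\ref{eq:h1}), and $\sigma$, $\kappa$, and $\delta_{\rm c}$ are given in Eqs.~(\ref{eq:sigma}), (\ref{eq:numbers}), and (\ref{eq:window}).}
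\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lll}
Anisotropy & End of the CS & Dilute vacancy gas\\ \hline
$|\delta|\le39$ & $h_{\rm c}<h_1$ & unstable\\
$39<|\delta|<64$ & $h_{\rm c}\le h_1$ & not determined\\
$64\le|\delta|<\delta_{\rm c}$ & $h_{\rm c}=h_1$ & stable\\
$|\delta|>\delta_{\rm c}$ & $h_{\rm c}=(3\sigma-\kappa)V<h_1$ & unstable
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Methods}\label{sec:methods}
In this section, we define the model and rewrite its interaction energy in terms of contours. Throughout the paper, $c$ and $C$ denote positive constants that may depend on $t$ and $V$ but not on the system size or the field.

\subsection{Effective Hamiltonian}
We set the lattice constant to unity and write $v(\bm r)\equiv|\bm r|^{-6}$, $v(\bm0)\equiv0$, and $v_{jk}\equiv v(\bm r_j-\bm r_k)$. The Hamiltonian of Ref.~\cite{KT}, with $J_0>0$ and $\delta<0$, is
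\begin{align}
\hat H_{\rm 2D}={}&-t\sum_{j<k}v_{jk}(\hat S_j^+\hat S_k^-+\hat S_j^-\hat S_k^+)\notag\\
&+V\sum_{j<k}v_{jk}\hat S_j^z\hat S_k^z-h_0\sum_j\hat S_j^z,
\end{align}
where $t\equiv J_0/2$ and $V\equiv|\delta|J_0=2|\delta|t$. We regard $n_j\equiv1/2-S_j^z$ as the occupation of a hard-core boson. By particle-hole symmetry, it suffices to consider $h_0\ge0$. For $|\delta|\gg1$, the first-order effective Hamiltonian is
\begin{equation}
\hat H\equiv\hat{\mathcal P}\hat H_{\rm 2D}\hat{\mathcal P},\label{eq:Heff}
\end{equation}
where $\hat{\mathcal P}$ projects onto configurations without bosons on neighboring sites. Except in Sec.~\ref{sec:corr}, all results refer to $\hat H$.

We measure energies from the CS whose bosons fill the even sublattice $A$, and call the other sublattice $B$. The number of bosons missing from the CS is $Q$, and the doping is $\rho\equiv Q/L^2$. The system is an $L\times L$ square with even $L$. For frozen boundaries, all sites outside the square are fixed in the CS. For periodic boundaries, the configuration is repeated over the plane and energies are counted per cell.

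Since $A$ is a square lattice of spacing $\sqrt2$, we have
\begin{equation}
\sigma\equiv\sum_{\bm r\in A}v(\bm r)=\frac18\sum_{\bm r}v(\bm r)=\frac{\pi^3\zeta(3)}{64}\simeq0.5823642.\label{eq:sigma}
\end{equation}
Removing a boson from the CS costs the interaction energy $(7\sigma-\sigma)V/2$, and a vacancy at zero momentum gains $\sigma t$. A single vacancy therefore enters at
\begin{equation}
h_1\equiv\sigma(3V-t).\label{eq:h1}
\end{equation}
This agrees with the mean-field CS--CSS boundary of Ref.~\cite{KT} up to $O(t^2/V)$. We define $\mu\equiv h_0-h_1$.

We write the interaction energy of a configuration $X$ as $V[3\sigma Q+G(X)]$. Let $-tv_{XX'}$ be the matrix element of an allowed hop from $X$ to $X'$, and let $R(X)\equiv\sum_{X'}v_{XX'}$. For any normalized wave function $\psi$,
\begin{align}
\langle\hat H\rangle&=\mathcal D(\psi)+\langle U-\mu Q\rangle,\label{eq:form}\\
\mathcal D(\psi)&\equiv\frac t2\sum_{X,X'}v_{XX'}|\psi(X)-\psi(X')|^2,\\
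U(X)&\equiv VG(X)+\sigma tQ-tR(X).
\end{align}
Because $\mathcal D\ge0$, a lower bound on the classical function $U$ bounds the quantum energy.

If all bosons lie on $A$, then $G$ is the sum of $v$ over vacancy pairs, and the hops within $A$ have total weight $\sigma Q-2G$. For such states,
\begin{equation}
\langle\hat H\rangle=\mathcal D_A(\psi)+\Big\langle(V+2t)\sum_{\rm pairs}v-\mu Q\Big\rangle,\label{eq:pure}
\end{equation}
where $\mathcal D_A$ contains only hops within $A$. Here, we use periodic boundaries and omit a self-image term of order $QL^{-6}$. The mean-field CSS approaches a state of this type at large $|\delta|$.

\subsection{Contour representation}
We first decompose the interaction into positive parts. We use $r^{-6}=\frac12\int_0^\infty ds\,s^2e^{-sr^2}$ and the Jacobi triple product, which are familiar tools for lattice energies~\cite{Betermin}. With $a(k)\equiv|1+e^{ik}|^2$ and $z\equiv e^{-s}$, the product formula reads
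\begin{align}
\vartheta_s(k)&\equiv\sum_ne^{-sn^2+ikn}\notag\\
&=\prod_{l\ge1}(1-z^{2l})\big[(1-z^{2l-1})^2+z^{2l-1}a(k)\big].
\end{align}
Hence, $[\vartheta_s(k)-\vartheta_s(\pi)]/a(k)$ is a power series in $a(k)$ with nonnegative coefficients. The Fourier coefficients of $a(k)^l$ are $\binom{2l}{l+x}$. The Fourier coefficients $\phi_s(x)$ of this power series are therefore nonnegative, even, and nonincreasing in $|x|$. The kernels
\begin{align}
w(x)&\equiv\frac12\int_0^\infty ds\,s^2\vartheta_s(\pi)\phi_s(x),\\
W(x,y)&\equiv\frac12\int_0^\infty ds\,s^2\phi_s(x)\phi_s(y)
\end{align}
have the same properties in each argument. Expanding $\vartheta_s(k_x)\vartheta_s(k_y)-\vartheta_s(\pi)^2$, we obtain for the Fourier transforms
\begin{align}
\tilde v(\bm k)-\tilde v(\pi,\pi)={}&a(k_x)\tilde w(k_x)+a(k_y)\tilde w(k_y)\notag\\
&+a(k_x)a(k_y)\tilde W(\bm k).\label{eq:fourier}
\end{align}
Define $\mathcal A_xf(x)\equiv f(x-1)+2f(x)+f(x+1)$. Away from the origin, Eq.~(\ref{eq:fourier}) becomes
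\begin{equation}
v=\bm1_{y=0}\,\mathcal A_xw(x)+\bm1_{x=0}\,\mathcal A_yw(y)+\mathcal A_x\mathcal A_yW.\label{eq:real}
\end{equation}
In particular, $w$ and $W$ decay at least as $r^{-6}$. Writing out the nine terms of $\mathcal A_x\mathcal A_yW$ also gives
\begin{align}
W(x,y)&\ge v(|x|+1,|y|+1)/16,\label{eq:Wlow}\\
W(0,0)&\ge v(1,1)-4v(2,1)=0.093,\label{eq:W00}\\
W(d,d)+W(d+1,d)&\le1/(60d^6)\quad(d\ge1).\label{eq:Wtail}
\end{align}
The first bound follows from monotonicity. The second follows by comparing the expansions of $v(1,1)$ and $4v(2,1)$ term by term. The third follows from $v(d,d)\ge9W(d,d)+6W(d+1,d)$.

The sum of $S^z$ on a bond is $1$ if both sites are empty and $0$ otherwise. We denote it by $e_b$, and call a bond with $e_b=1$ empty. The sum of $S^z$ on a plaquette is denoted by $q_p\in\{0,1,2\}$. Since $(S_j^z)^2$ is constant, Eq.~(\ref{eq:fourier}) gives
\begin{align}
3\sigma Q+G={}&\frac12{\sum_{b,b'}}'w(b-b')e_be_{b'}\notag\\
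&+\frac12\sum_{p,p'}W(p-p')q_pq_{p'},\label{eq:quadratic}
\end{align}
where the primed sum runs over bonds on the same lattice line. Note that $\sum_be_b=\sum_pq_p=4Q$.

We now draw a segment of the dual lattice across each empty bond. At a plaquette with $q_p=1$, two segments meet at a right angle and form a corner. At an empty plaquette ($q_p=2$), four segments meet, and we pair them into two corners. This produces contours that turn at every step. A contour $\gamma$ with $m_\gamma$ corners contributes $m_\gamma/4$ to $Q$.

We choose the pairing that maximizes the number of contours. Then no contour visits a plaquette twice. To see this, orient every segment so that its $A$ site is on the left. Both pairings at an empty plaquette respect this orientation, so changing the pairing at a double point would split the contour.

A contour of length four surrounds one empty site, and we call it a vacancy. We call all other contours walls. The length of a closed contour is a multiple of four, and the only closed turning path of length eight without repeated segments is a figure eight. Thus, walls have $m_\gamma\ge12$.

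Subtracting from Eq.~(\ref{eq:quadratic}) $Q$ times its value for one vacancy, we obtain
\begin{align}
G&=\sum_\gamma G_\gamma+\sum_{\gamma<\gamma'}I_{\gamma\gamma'},\label{eq:G}\\
G_\gamma&\equiv\sum_{\text{pairs in }\gamma}w+\sum_{\text{pairs in }\gamma}W-gm_\gamma,
\end{align}
where $g\equiv w(1)/2+W(1,0)+W(1,1)/2$. The kernel $w$ acts between collinear empty bonds, and $W$ acts between corners. The term $I_{\gamma\gamma'}\ge0$ is the same pair sum taken between two contours. A vacancy has $G_\gamma=0$.

\subsection{Energy of a wall}
Horizontal and vertical steps alternate along a contour. By monotonicity, two corners that are $k$ steps apart therefore contribute at least $W_k\equiv W(\lceil k/2\rceil,\lfloor k/2\rfloor)$. Equality holds for a straight diagonal staircase, which also has no collinear bonds. Its value of $G$ per missing boson is $-\kappa$, where
\begin{equation}
\kappa\equiv4\Big(g-\sum_{k\ge1}W_k\Big).
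\end{equation}

We call three consecutive steps around one site a U-turn. The two end corners of a U-turn contribute $W(1,0)$ instead of $W_3$, and its first and third bonds contribute $w(1)$. Each U-turn thus adds at least
\begin{equation}
u\equiv w(1)+W(1,0)-W(2,1).
\end{equation}
A closed wall of length $m$ has $m$ pairs of corners at each separation $k<m/2$. If it has $\nu$ U-turns, we obtain
\begin{align}
G_\gamma&\ge-\kappa m/4+u\nu-D_m,\label{eq:wall}\\
D_m&\equiv m\sum_{k\ge m/2}W_k\le\frac m{60}\sum_{d\ge m/4}d^{-6},
\end{align}
where we used Eq.~(\ref{eq:Wtail}). For $m\ge12$, we have both $D_m<2.9\times10^{-5}m$ and $D_m<3.5\times10^{-4}$. A closed wall has $\nu\ge1$ because its horizontal steps cannot all point the same way. A wall that winds around a periodic cell is an infinite curve in the plane and obeys Eq.~(\ref{eq:wall}) with $D_m=0$.

The two constants are evaluated in Appendix~\ref{app:sums}:
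\begin{equation}
\kappa\simeq0.0026205,\qquad u\simeq0.006981.\label{eq:numbers}
\end{equation}
Since $\kappa>0$, a diagonal wall has a lower interaction energy than well-separated vacancies.

\section{Results}\label{sec:results}
A vacancy can hop, whereas a diagonal wall cannot. A wall with U-turns can fluctuate but has a higher interaction energy. In this section, we determine the outcome of this competition. Let $\mathcal E(\rho)$ be the ground-state energy per site at $h_0=0$ and fixed doping in the thermodynamic limit. It is convex, and the CS ends at $h_{\rm c}=\inf_{\rho>0}\mathcal E(\rho)/\rho$.

\subsection{Stability of the vacancy gas}\label{sec:stable}
Here, we consider the window
\begin{equation}
64\le|\delta|<\delta_{\rm c}\equiv\frac{\sigma}{2\kappa}\simeq111.1.\label{eq:window}
\end{equation}
Our central result is that every configuration satisfies
\begin{equation}
U(X)\ge\tau\sum_{\rm walls}m_\gamma+\frac V2\sum_{\gamma<\gamma'}I_{\gamma\gamma'},\label{eq:main}
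\end{equation}
where $\tau\equiv0.004\,t\,(\delta_{\rm c}-|\delta|)/(\delta_{\rm c}-64)>0$.

To prove this, we write $R=\sum_jR_j$, where $R_j$ collects the hops into an empty site $j$. If $j$ has two or more occupied neighbors, then $R_j=0$. If it has one, only that neighbor can enter, so $R_j\le1$. If it has none, then $R_j\le\Phi_j\equiv\sum_kv_{jk}n_k$. In this last case, filling $j$ lowers the interaction energy by $V(4\sigma-\Phi_j)$. It also removes exactly the bonds and corners of one vacancy from Eq.~(\ref{eq:quadratic}). Since the kernels are nonnegative, the decrease is at least $3\sigma V$. Hence, $R_j\le\sigma<1$.

We next assign each $R_j$ to a term of Eq.~(\ref{eq:G}). The four sites of an empty plaquette contribute at most $4t$ to $tR$. This plaquette belongs to two different contours, so it contributes $VW(0,0)>8t$ to $V\sum I_{\gamma\gamma'}$ by Eq.~(\ref{eq:W00}). Half of the mutual interaction therefore pays for all such sites.

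Any other site with $R_j>0$ is either the center of a vacancy or the center of a U-turn. For a vacancy, $tR_j\le\sigma t$ is canceled by the term $\sigma tQ$ in $U$. The U-turns around different sites use disjoint pairs of corners, so a wall contains at most $\min(\nu,m/2)$ such sites. By Eq.~(\ref{eq:wall}), each wall contributes at least
\begin{equation}
U_\gamma\equiv\frac m4(\sigma t-\kappa V)+uV\nu-t\min\Big(\nu,\frac m2\Big)-VD_m.\label{eq:Ugamma}
\end{equation}

This expression is linear in $V$, so it suffices to examine the two ends of the window. At $V=128t$, we have $uV>0.893t$ and
\begin{equation}
U_\gamma\ge(0.0617-0.0535-0.0038)\,mt>0.004\,mt.
\end{equation}
At $V=2\delta_{\rm c}t$, the first term of Eq.~(\ref{eq:Ugamma}) vanishes and $uV>1.55t$. A closed wall then has $U_\gamma\ge(0.55-0.08)t>0$, and a winding wall has $U_\gamma\ge0$. Linear interpolation proves Eq.~(\ref{eq:main}).

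Equations~(\ref{eq:form}) and (\ref{eq:main}) imply $\hat H\ge-\mu\hat Q$. Thus, the CS is an exact ground state for $0\le h_0\le h_1$, and no number of vacancies can form a bound state below the free threshold.

To bound the doping, we introduce
\begin{equation}
Z(X)\equiv\sum_{|p-p'|\ge2}\frac{q_pq_{p'}}{|p-p'|^6}.\label{eq:Z}
\end{equation}
No pair in this sum belongs to a single vacancy. Pairs in one wall contribute at most $Cm_\gamma$, and pairs in different contours are controlled by Eq.~(\ref{eq:Wlow}). Therefore, $U\ge cZ$.

If a square of side $\ell$ contains $n\ge C$ corners, the pairs inside it give
\begin{equation}
Z\ge cn^4/\ell^6.\label{eq:count}
\end{equation}
Indeed, divide it into a grid of about $n/40$ subsquares. By the Cauchy-Schwarz inequality, at least $30n$ ordered pairs share a subsquare. At most $18n$ of them are closer than $2$, and all are closer than $C\ell/\sqrt n$.

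For an upper bound, we insert the uniform superposition of all vacancy positions into Eq.~(\ref{eq:pure}). Together, the two bounds give
\begin{equation}
c\rho^4\le\mathcal E(\rho)-h_1\rho\le\sigma(V+2t)\rho^2.\label{eq:eos}
\end{equation}
It follows that $h_{\rm c}=h_1$. For small $\mu>0$, any minimizer of $\mathcal E(\rho)-h_0\rho$ satisfies
\begin{equation}
\frac{\mu}{4\sigma(V+2t)}\le\rho\le C\mu^{1/3}.\label{eq:onset}
\end{equation}
The doping therefore sets in continuously. In particular, the CS cannot coexist with any doped phase, so the phase separation found for short-range couplings~\cite{Batrouni} does not occur.

\subsection{Crystalline order and condensation}\label{sec:order}
A low density of walls does not by itself imply crystalline order, because a few long walls can destroy it. We exclude this possibility in Appendix~\ref{app:order}. Let $N_A$ and $N_B$ be the boson numbers on the two sublattices. In the window (\ref{eq:window}), for small $\mu>0$ and all sufficiently large $L$, every ground state with frozen boundaries satisfies
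\begin{equation}
\frac{\langle N_A-N_B\rangle}{L^2}\ge\frac12-C\mu^{1/5}.\label{eq:LRO}
\end{equation}
Freezing the other checkerboard outside reverses the sign. Translation symmetry is thus spontaneously broken at a nonzero density of vacancies.

We next consider phase coherence. For periodic boundaries and fixed $Q$, we show in Appendix~\ref{app:BEC} that the fraction $f_0$ of vacancies in the zero-momentum orbital of the occupied sublattice obeys
\begin{equation}
f_0\ge1-CQ/\ln L\label{eq:BEC}
\end{equation}
in every ground state. For $Q\ll\ln L$, the ground state is a checkerboard crystal whose vacancies are completely condensed.

At fixed doping in the thermodynamic limit, we rely on the established theory of the dilute two-dimensional Bose gas~\cite{Schick,Fisher}. It states that bosons with a quadratic band minimum, a short-range repulsion, and no bound states are superfluid at zero temperature and low density, with a condensate fraction $1-O(1/|\ln\rho|)$.

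These conditions hold here. A boson cannot enter $B$ unless three vacancies are present, so Eq.~(\ref{eq:pure}) describes the one- and two-vacancy problems exactly. The dispersion $t\sum_{\bm r\in A}v(\bm r)(1-\cos\bm k\cdot\bm r)$ has a unique quadratic minimum in the reduced zone. The pair interaction is repulsive and decays as $r^{-6}$. Equation~(\ref{eq:main}) excludes bound states of any size. Combined with Eq.~(\ref{eq:LRO}), this identifies the phase just above $h_1$ as the CSS. This last step uses Refs.~\cite{Schick,Fisher} and is not a mathematical proof of condensation at fixed density.

\subsection{Instability toward domain walls}\label{sec:walls}
We first consider $|\delta|>\delta_{\rm c}$. An array of diagonal walls with spacing $\ell$ has the energy $(3\sigma-\kappa)V+O(\ell^{-5})$ per missing boson. This is below $h_1$ for large $\ell$ precisely when $\kappa V>\sigma t$.

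No state does better. At $h_0=(3\sigma-\kappa)V$, the argument of Sec.~\ref{sec:stable} applies with $\sigma tQ$ replaced by $\kappa VQ$. Each vacancy then contributes at least $\kappa V-\sigma t\ge0$, and each wall contributes at least $(uV-t)\nu-VD_m\ge0$. We obtain the exact phase boundary
\begin{equation}
h_{\rm c}=3\sigma V-\max(\sigma t,\kappa V)\qquad(|\delta|\ge64).\label{eq:exact}
\end{equation}

For smaller $|\delta|$, we use the spin-chain description of a wall introduced in Refs.~\cite{Mila,Zhang} and add the long-range interaction. Consider a wall whose horizontal steps all point to the right, and let $s_x=\pm1$ be its vertical step in column $x$. Any sequence $s_x$ is allowed, and each column carries half a missing boson. The midpoint $z_x$ of the vertical step obeys $z_{x+1}-z_x=(s_x+s_{x+1})/2$. Two columns at distance $d$ and height difference $z$ interact through
\begin{equation}
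B(d,z)\equiv\bm1_{z=0}\,w(d)+(\mathcal A_yW)(d,z).\label{eq:B}
\end{equation}
This function is nonnegative and nonincreasing in $|z|$, and $B(1,0)-B(1,1)=u$. Comparing with the diagonal wall, we find that the mean value of $G$ per column is
\begin{equation}
-\frac\kappa2+\sum_{d\ge1}\big[\langle B(d,z_{x+d}-z_x)\rangle-B(d,d)\big].\label{eq:column}
\end{equation}

A hop into a U-turn exchanges two opposite neighboring steps with amplitude $-t$. We take the ground state of the resulting {\it XX} chain as a trial state. Its kinetic energy is $-2t/\pi$ per column, and it has $\langle s_xs_{x+1}\rangle=-4/\pi^2$ and $\langle s_xs_{x+2}\rangle=0$~\cite{LSM}. Hence, $z_{x+1}=z_x$ with probability $1/2+2/\pi^2$. Similarly, $|z_{x+2}-z_x|$ equals $0$ and $1$ with probabilities $1/4+2/\pi^2$ and $1/2$, respectively. With the values in Appendix~\ref{app:sums}, the sum in Eq.~(\ref{eq:column}) is at most
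\begin{align}
&\Big(\frac12+\frac2{\pi^2}\Big)u+\Big(\frac14+\frac2{\pi^2}\Big)[B(2,0)-B(2,2)]\notag\\
&+\frac12[B(2,1)-B(2,2)]+\sum_{d\ge3}B(d,0)<0.00567.
\end{align}

To keep the wall within a strip, we use a product of ground states of long open chains, each with $\sum_xs_x=0$. We then place such strips far apart. Both steps change the energy per column by an arbitrarily small amount. We obtain
\begin{equation}
h_{\rm c}\le h_1-\Big(\frac4\pi-\sigma\Big)t+0.0088\,V.\label{eq:string}
\end{equation}
Since $4/\pi-\sigma>0.690$, this gives $h_{\rm c}<h_1$ for all $|\delta|\le39$. At $|\delta|=10$, for example, $h_1-h_{\rm c}>0.25J_0$.

In both regimes, the CS ends while a vacancy is still gapped. Moreover, convexity gives $\mathcal E(\rho)\le(h_1-c)\rho$ for small $\rho$, whereas Eq.~(\ref{eq:pure}) shows that every state confined to one sublattice has an energy of at least $h_1\rho$. The lightly doped system is therefore not a vacancy condensate on a single checkerboard. We do not determine whether it forms a stripe array or phase separates.

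\subsection{Corrections to the projection}\label{sec:corr}
For $|\delta|\to\infty$, the instability also holds for $\hat H_{\rm 2D}$. The CS minimizes the Ising energy by Eq.~(\ref{eq:fourier}), and hopping changes the energy per site by at most $O(t)$. A fixed sparse array of diagonal walls gains $O(V)$ per site at $h_0=h_1$.

At finite $|\delta|$, we can only estimate the corrections. We use second-order perturbation theory and retain the nearest-neighbor virtual hops closest to the defect. Moving a boson from $k$ to $j$ costs $V(\Phi_j-1-\Phi_k)$, which is $2.494V$ in the CS. Next to a vacancy, eight hops cost $1.619V$ and four cost $1.510V$. Each can be completed in two ways, and together they replace sixteen bulk processes. The vacancy energy shifts by
\begin{equation}
-\Big(\frac{16}{1.619}+\frac8{1.510}-\frac{16}{2.494}\Big)\frac{t^2}V\simeq-8.8\frac{t^2}V.
\end{equation}
Per missing boson, a diagonal wall has eight hops costing $0.763V$ and eight costing $2.621V$ in place of twenty bulk processes. Its shift is about $-5.5t^2/V$. These shifts move $\delta_{\rm c}$ upward by about $3\%$. At $|\delta|=72$, they are at most about $0.06t$, while Eq.~(\ref{eq:Ugamma}) gives a margin of $0.2t$ per missing boson for long walls.

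The fluctuating wall has, per missing boson, about $2.4$ hops costing up to $0.9V$ and $4.2$ costing up to $1.8V$ in place of twelve bulk processes. These contributions nearly cancel, and the off-diagonal second-order terms can only lower its energy. Even if we assign it no gain, Eq.~(\ref{eq:string}) still favors the wall for $8\lesssim|\delta|\lesssim30$. These estimates suggest that the results carry over to $\hat H_{\rm 2D}$ with shifted boundaries. They do not apply at small anisotropy such as $|\delta|\approx2$.

\section{Summary}\label{sec:summary}
In this paper, we examined the checkerboard supersolid of the $1/r^6$ {\it XXZ} model without a mean-field ansatz. For the large-anisotropy effective Hamiltonian with $64\le|\delta|<\delta_{\rm c}\simeq111.1$, we proved that the solid is doped continuously by repulsive vacancies and retains its long-range order. We proved that the vacancies condense when $Q\ll\ln L$, and the theory of the dilute Bose gas gives a supersolid at fixed small doping. For $|\delta|\le39$ and $|\delta|>\delta_{\rm c}$, we proved that the mean-field CS--CSS transition is preempted. An experiment aiming at this phase near half filling should therefore tune to $\delta\approx-70$ to $-100$ rather than $\delta\approx-10$.

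Three questions remain open: the precise lower edge of the window, rigorous control of the unprojected Hamiltonian at finite $|\delta|$, and the phases at larger doping. The model has no sign problem, so Eq.~(\ref{eq:exact}) can be tested directly by quantum Monte Carlo calculations.

\appendix
\section{Evaluation of the lattice sums}\label{app:sums}
In this appendix, we evaluate $B$, $u$, and $\kappa$. Equations~(\ref{eq:real}) and (\ref{eq:B}) give $\mathcal A_xB(d,z)=v(d,z)$ for $d\ge1$. The only decaying solution is
\begin{equation}
B(d,z)=\sum_{n\ge1}(-1)^{n-1}n\,v(d+n,z).
\end{equation}
For the arguments needed here, the terms decrease in magnitude, so successive partial sums bracket the result. We obtain
\begin{align}
B(1,0)&\simeq0.013431,& B(1,1)&\simeq0.006450,\notag\\
B(2,0)&\simeq0.001018,& B(2,1)&\simeq0.000711,\notag\\
B(2,2)&\simeq0.000287.
\end{align}
The first line gives $u$. Summing the recurrence over $d\ge2$ gives
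\begin{align}
\sum_{d\ge3}B(d,0)&=\tfrac14[\zeta(6)-1-B(1,0)-3B(2,0)]\notag\\
&\simeq0.000215.
\end{align}

To find $\kappa$, we note that $G=\sum_{j<k}v_{jk}n_jn_k+\sigma\sum_j(1/4-n_j)$. A diagonal wall is created by inserting one empty diagonal into the CS, so that the bosons fill the lines $x+y=\ldots,-2,0,3,5,\ldots$. The extra line adds $\sigma/4$ per column. There are $n$ pairs of occupied lines whose separation changes from $2n$ to $2n+1$. With $F(s)\equiv\sum_xv(x,s-x)$, we obtain
\begin{equation}
\frac\kappa2=\sum_{n\ge1}n[F(2n)-F(2n+1)]-\frac\sigma4.
\end{equation}
Poisson summation gives, with $y_l\equiv\pi ls$,
\begin{equation}
F(s)=\frac{3\pi}{2s^5}\Big[1+2\sum_{l\ge1}(-1)^{ls}\Big(1+y_l+\frac{y_l^2}3\Big)e^{-y_l}\Big].
\end{equation}
The leading term contributes $\frac{3\pi}2[\frac{31}{64}\zeta(5)-\frac7{16}\zeta(4)]\simeq0.1354598$ to the sum over $n$. The exponential terms contribute $0.0113119$, $0.0001253$, and $0.0000043$ for $s=2$, $s=3$, and $s\ge4$, respectively. Hence, $\kappa/2\simeq0.1469013-0.1455910$, which gives Eq.~(\ref{eq:numbers}).

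\section{Proof of the checkerboard order}\label{app:order}
In this appendix, we prove Eq.~(\ref{eq:LRO}). We combine the removal of contours, as in the Peierls argument~\cite{Peierls}, with the standard localization formula for ground states~\cite{Cycon}. We use frozen boundaries and set $t=1$. Let $E_0\le0$ be the ground-state energy at the given field. We take $b\equiv\lfloor\mu^{-1/2}\rfloor$, $M\equiv b^{4/5}$, and $L\ge b$, and assume that $b$ is large.

\subsection{Boxes}
We tile the plane with boxes $\alpha$ of side $b$. Two boxes are adjacent if they share an edge or a vertex. Let $Z_\alpha$ be the sum (\ref{eq:Z}) restricted to plaquettes within distance $3$ of $\alpha$. A cluster is a maximal set of contours connected through shared plaquettes.

Suppose that $Z_\alpha\le2M$. By Eq.~(\ref{eq:count}), the box contains at most $Cb^{17/10}$ corners. At most $CM$ of them belong to clusters of diameter greater than $10$, because each such corner has another corner at a distance between $2$ and $3$. This has the following consequence:

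($*$) If all boxes within distance $b/10$ of a corner have $Z_\alpha\le2M$, the cluster of that corner has diameter at most $CM\ll b$.

\subsection{Energy of a connected set of boxes}
Let $S$ be a finite connected set of boxes, and let $\partial S$ be the set of other boxes adjacent to it. Let $\varphi\ge0$ be supported on configurations with $Z_\alpha\ge M$ on $S$ and $Z_\alpha\le2M$ on $\partial S$. We show that
\begin{equation}
\langle\varphi|\hat H-E_0|\varphi\rangle\ge cM|S|\,\|\varphi\|^2.\label{eq:surgery}
\end{equation}

Let $d(\cdot)$ be the maximum-norm distance from $S$. We choose an integer $r\in[b/4,b/3]$ and let $\Omega$ be the set of sites with $d\le r$. We call a cluster inner if all its corners have $d<r-3$, and outer otherwise. By ($*$), any cluster meeting the region $b/10<d<9b/10$ has diameter at most $CM$. Thus, outer clusters lie in $d\ge r-CM$. Each meets one connected component of $\{d\ge r-3\}$, and outer clusters of different components are at least $b/3$ apart.

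We map $X$ to a configuration $\tilde X$ in two steps. First, we erase all inner clusters. Second, if a component was surrounded by an odd number of inner contours, we translate its outer clusters by one lattice unit. Erasing an odd number of surrounding contours exchanges empty and occupied sites, and the translation exchanges the two checkerboards. The segments of $\tilde X$ therefore again cross only empty bonds, so $\tilde X$ is allowed. Inner contours that surround a component lie in $d\le b/10$, so the translated clusters stay inside the sample.

Now fix the configuration on $\Omega$. This fixes the inner clusters and the translations. The map $X\mapsto\tilde X$ is then injective, and it preserves the amplitude of every hop within one component of the complement of $\Omega$. We transport the corresponding part of $\varphi$ by this map and use it as a trial state for $E_0$. For all other hops of $X$, whose total weight we call $R_{\rm lost}(X)$, we use $2\varphi\varphi'\le\varphi^2+\varphi'^2$. Summing over the configurations on $\Omega$ gives
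\begin{align}
&\langle\varphi|\hat H-E_0|\varphi\rangle\ge\sum_X\varphi(X)^2\big\{V[G(X)-G(\tilde X)]\notag\\
&\hspace{7em}+(\sigma-\mu)Q_{\rm in}-R_{\rm lost}(X)\big\},\label{eq:compare}
\end{align}
where the subscript ``in'' refers to the inner clusters.

The interaction between inner and outer clusters is nonnegative. The translations change only the interaction between different components, whose total is at most $C|S|b^{-2}$. Hence, $G(X)-G(\tilde X)\ge G_{\rm in}-C|S|b^{-2}$.

The target of every hop is an endpoint of empty bonds of one cluster. Sorting the lost hops by their targets gives
\begin{equation}
R_{\rm lost}\le R_{\rm in}+C\sum_{p\ \rm outer}\big[1+\max(0,d(p)-r)\big]^{-4},
\end{equation}
where $R_{\rm in}$ is the sum of $R_j$ over the sites of inner clusters. We average the last sum over $r$. Corners with $d\ge b/2$ contribute at most $C|S|b^{-2}$. Any other outer corner lies in $\partial S$. If its cluster has diameter $D$, it is outer only for $r\le d(p)+D+3$, so its mean contribution is at most $C(D+1)/b$. The total is therefore at most
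\begin{equation}
C|S|(b^{17/10}+M^2)/b\le C|S|b^{7/10}.
\end{equation}

The proofs of Eq.~(\ref{eq:main}) and of $U\ge cZ$ apply to any collection of clusters. All corners entering $Z_\alpha$ for $\alpha\in S$ are inner, so
\begin{equation}
VG_{\rm in}+\sigma Q_{\rm in}-R_{\rm in}\ge c\sum_{\alpha\in S}Z_\alpha\ge cM|S|.
\end{equation}
Finally, $\mu Q_{\rm in}\le C\mu b^2|S|\le C|S|$. All error terms are small compared with $M|S|$, and Eq.~(\ref{eq:surgery}) follows from Eq.~(\ref{eq:compare}).

\subsection{Localization}
Let $\psi$ be a normalized ground state. Since $|\psi|$ is also a ground state and has the same densities, we may assume $\psi\ge0$. Define $\theta_\alpha(X)$ to be $0$ for $Z_\alpha\le M$, $\pi/2$ for $Z_\alpha\ge2M$, and linear in between. Given $X$, we mark the boxes independently with probabilities $\sin^2\theta_\alpha$. The probability that $S$ is a connected component of the marked set is $\chi_S^2$, where
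\begin{equation}
\chi_S(X)\equiv\prod_{\alpha\in S}\sin\theta_\alpha\prod_{\alpha\in\partial S}\cos\theta_\alpha.
\end{equation}
We apply Eq.~(\ref{eq:surgery}) to $\varphi=\chi_S\psi$. The eigenvalue equation for $\psi$ gives
\begin{align}
cM|S|\langle\chi_S^2\rangle&\le\frac12\sum_{X,X'}v_{XX'}\psi(X)\psi(X')(\Delta\chi_S)^2\notag\\
&\le\frac12\sum_{X,X'}v_{XX'}\psi(X)^2(\Delta\chi_S)^2,\label{eq:IMS}
\end{align}
where $\Delta\chi_S\equiv\chi_S(X)-\chi_S(X')$.

A hop changes $\theta_\alpha$ only on a set $T$ of at most eight boxes, and by at most $C/M$. Let $\lambda_\alpha(X)$ be the expected total size of the marked components that contain or are adjacent to $\alpha$. We have
\begin{equation}
\sum_S|S|(\Delta\chi_S)^2\le\frac C{M^2}\sum_{\alpha\in T}[1+\lambda_\alpha(X)].
\end{equation}
Indeed, only sets $S$ that meet or are adjacent to $T$ contribute. The factors of $\chi_S$ belonging to $T$ change by at most $C/M$. The square of the remaining factors is the probability that the marks outside $T$ are compatible with $S$. Any compatible $S$ is a component for one of at most $2^8$ markings of $T$. Its size is at most $|T|$ plus the total size of the actual components touching $T$.

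The hops that affect a given box have total weight at most $Cb^2$, and at most $CL^2/b^2$ boxes can be affected. We define $Y\equiv\sum_S|S|^2\langle\chi_S^2\rangle$, so that $\sum_\alpha\langle\lambda_\alpha\rangle\le9Y$. Multiplying Eq.~(\ref{eq:IMS}) by $|S|$ and summing over $S$, we obtain
\begin{equation}
cMY\le C\frac{b^2}{M^2}\Big(\frac{L^2}{b^2}+Y\Big).
\end{equation}
Since $b^2/M^3=b^{-2/5}$ is small, this gives $b^2Y\le Cb^{-2/5}L^2$.

Every boson on $B$ is surrounded by a wall. Consider a wall of diameter at least $b$. By ($*$), each of its corners is within distance $b/10$ of a box that is marked with certainty. The boxes found for successive corners are equal or adjacent, so they belong to one component $S$. All walls associated with $S$ enclose at most $Cb^2|S|^2$ sites in total.

A wall of smaller diameter encloses at most $bm_\gamma$ sites. Equations~(\ref{eq:form}) and (\ref{eq:main}), with $E_0\le0$, give $\tau\langle\sum_{\rm walls}m_\gamma\rangle\le\mu L^2$. Therefore,
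\begin{equation}
\langle N_B\rangle\le Cb^2Y+Cb\mu L^2\le C\mu^{1/5}L^2.
\end{equation}
The same equations and Eq.~(\ref{eq:count}) give $\langle Q\rangle\le C\mu^{1/3}L^2$ for large $L$. Since $N_A-N_B=L^2/2-Q-2N_B$, Eq.~(\ref{eq:LRO}) follows.

\section{Proof of condensation for small vacancy numbers}\label{app:BEC}
In this appendix, we prove Eq.~(\ref{eq:BEC}) by the usual comparison of the interaction energy with the finite-size gap~\cite{LSSY}. We may assume $Q\le\ln L$. Let $\epsilon$ be the minimum of $\mathcal D+\langle U\rangle$ at fixed $Q$.

We use the trial function $\psi=\min_{i<j}f(r_{ij})$ for vacancies on $A$, where $r_{ij}$ is their periodic distance and
\begin{equation}
f(r)\equiv\min\Big\{1,\frac{\ln(1+r)}{\ln(1+\sqrt L)}\Big\}.
\end{equation}
It equals one except on a fraction $O(Q^2/L)$ of the configurations. When vacancy $i$ hops, $(\Delta\psi)^2\le\sum_j[\Delta f(r_{ij})]^2$. Since $\sum_{\bm r}r^2v(\bm r)<\infty$, decomposing a hop into unit steps gives
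\begin{equation}
\sum_{\bm r,\bm r'}v(\bm r-\bm r')[f(r)-f(r')]^2\le C\sum_{\bm r}|\nabla f|^2\le\frac C{\ln L}.
\end{equation}
We also have $\sum_{\bm r}v(\bm r)f(r)^2\le C/\ln^2L$. Equation~(\ref{eq:pure}) therefore yields $\epsilon\le CQ^2/(L^2\ln L)$.

By Eq.~(\ref{eq:main}), configurations with walls have weight at most $\epsilon/(12\tau)$ in any ground state. The remaining part consists of $Q$ vacancies in one of the two checkerboards. In each checkerboard, we regard it as a bosonic wave function that vanishes when two positions coincide. Its free kinetic energy, measured from the band bottom, is $\mathcal D_A+2t\langle\sum_{\rm pairs}v\rangle$. Two vacancies have $I_{\gamma\gamma'}=v$, so this energy is at most $\epsilon$ by Eq.~(\ref{eq:main}). Every orbital with nonzero momentum costs at least $c/L^2$. The mean number of vacancies in these orbitals is thus at most $C\epsilon L^2\le CQ^2/\ln L$, which proves Eq.~(\ref{eq:BEC}).

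\begin{thebibliography}{99}
\bibitem{Browaeys} A. Browaeys and T. Lahaye, Nat. Phys. {\bf16}, 132 (2020).
\bibitem{KT2025} M. Kunimi and T. Tomita, Phys. Rev. A {\bf112}, L051301 (2025).
\bibitem{KT} M. Kunimi and T. Tomita, Magnetic-field control of interactions in alkaline-earth Rydberg atoms and applications to {\it XXZ} models, arXiv:2604.21206.
\bibitem{Andreev} A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP {\bf29}, 1107 (1969).
\bibitem{Mila} F. Mila, Phys. Rev. B {\bf49}, 14047 (1994).
\bibitem{Zhang} C. L. Henley and N. G. Zhang, Phys. Rev. B {\bf63}, 233107 (2001); N. G. Zhang and C. L. Henley, Phys. Rev. B {\bf68}, 014506 (2003).
\bibitem{Batrouni} G. G. Batrouni and R. T. Scalettar, Phys. Rev. Lett. {\bf84}, 1599 (2000).
\bibitem{Sengupta} P. Sengupta, L. P. Pryadko, F. Alet, M. Troyer, and G. Schmid, Phys. Rev. Lett. {\bf94}, 207202 (2005).
\bibitem{Chen} Y.-C. Chen, R. G. Melko, S. Wessel, and Y.-J. Kao, Phys. Rev. B {\bf77}, 014524 (2008).
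\bibitem{Capogrosso} B. Capogrosso-Sansone, C. Trefzger, M. Lewenstein, P. Zoller, and G. Pupillo, Phys. Rev. Lett. {\bf104}, 125301 (2010).
\bibitem{Yamamoto} D. Yamamoto, A. Masaki, and I. Danshita, Phys. Rev. B {\bf86}, 054516 (2012).
\bibitem{Ohgoe} T. Ohgoe, T. Suzuki, and N. Kawashima, Novel mechanism of supersolid of ultracold polar molecules in optical lattices, arXiv:1105.0048.
\bibitem{Albuquerque} A. F. Albuquerque, N. Laflorencie, J.-D. Picon, and F. Mila, Phase separation versus supersolid behavior in frustrated antiferromagnets, arXiv:1005.0638.
\bibitem{Rademaker} L. Rademaker, Y. Pramudya, J. Zaanen, and V. Dobrosavljevi\'c, Phys. Rev. E {\bf88}, 032121 (2013).
\bibitem{Betermin} L. B\'etermin and H. Kn\"upfer, J. Nonlinear Sci. {\bf28}, 1629 (2018).
\bibitem{Schick} M. Schick, Phys. Rev. A {\bf3}, 1067 (1971).
\bibitem{Fisher} D. S. Fisher and P. C. Hohenberg, Phys. Rev. B {\bf37}, 4936 (1988).
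\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) {\bf16}, 407 (1961).
\bibitem{Peierls} R. Peierls, Proc. Cambridge Philos. Soc. {\bf32}, 477 (1936).
\bibitem{Cycon} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{LSSY} E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, {\it The Mathematics of the Bose Gas and its Condensation} (Birkh\"auser, Basel, 2005).
\end{thebibliography}
\end{document}
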